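\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\VD}{V^{\mathrm D}}
\newcommand{\VM}{V^{\mathrm{MD}}}
\newcommand{\VB}{V^{\mathrm{BP}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\setlist[enumerate]{label=\textup{(\roman*)},nosep}

\begin{document}

\title{Mediated Disclosure without Nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when a mediator who receives hard evidence can give the sender his Bayesian persuasion payoff against every receiver. Under a nondegeneracy condition on the sender's payoffs, Whitmeyer and Zhang (2026) show that this happens exactly when each type can identify himself and no two types rank two actions oppositely. We drop that condition. Types may then disagree, but each disagreement must involve just two types and cancel under the prior. A type need only rule out, for one action at a time, the types who could envy him that action. If cheap talk may accompany evidence, these conditions are necessary and sufficient for all preferences, priors, and evidence structures. Without cheap talk, we give an exact characterization outside one explicit family of preferences, and we prove that within this family the question is \(\Pi_2^p\)-hard.
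\end{abstract}

\section{Introduction}

Hard evidence and a mediator can together substitute for commitment. Evidence lets the mediator learn what the sender knows, and the mediator controls how much of it the receiver learns. \citet{wz} ask when the substitution is perfect, so that the sender obtains his Bayesian persuasion value whatever the receiver's preferences. Their answer is that the evidence must have \emph{complete provability} (each type has a message of his own) and the types must have \emph{compatible action rankings} (they never strictly disagree about two actions).

That theorem assumes a nondegeneracy condition: actions that tie for the sender \textit{ex ante} must tie at every type. The condition is generic, but symmetric environments often violate it. A sender with a uniform prior who wants the receiver to guess his type violates it, as does one who wants her to guess wrong. We determine what happens without it.

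Both halves of the answer change. Compatibility gives way to \emph{balanced conflicts}: when two types disagree about two actions, all other types are indifferent and the two types' stakes cancel under the prior. Complete provability gives way to \emph{certificates}: for each action, a type needs a message that rules out the other types for whom that action is not worst. He may use different messages for different actions, and none of them need identify him. He then carries out part of the persuasion scheme's randomization himself, by choosing at random which evidence to submit.

Theorem~\ref{thm:main} shows that balanced conflicts and certificates are always necessary, and that they are sufficient when no message has to serve as a certificate for two types. This last requirement is also necessary, except for one family of preferences, which we call guessing games. The theorem yields the weakest nondegeneracy condition under which the equivalences of \citet{wz} survive (Corollary~\ref{cor:weakest}).

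The exception disappears under either of two standard specifications of evidence. If the sender may attach an unverifiable report to his evidence, Theorem~\ref{thm:labels} gives a characterization with no restriction on preferences or evidence. If each type can present all of his evidence at once, Proposition~\ref{prop:normal} shows that, with at least three types, the answer is complete provability together with balanced conflicts.

We finish with two limits. Theorem~\ref{thm:hard} shows that in guessing games with arbitrary evidence the question is \(\Pi_2^p\)-hard. We give no exact criterion for that case, and no efficiently verifiable one exists unless \(\mathrm{NP}=\mathrm{coNP}\). Proposition~\ref{prop:weaker} concerns the property that mediation beats direct disclosure whenever persuasion does. Under nondegeneracy this is equivalent to attaining the persuasion value. In general it is strictly weaker.

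\subsection{Related work}

The closest work is \citet{wz}, whose model we use. They observe that nondegeneracy is unnecessary if the persuasion value must be attained at every prior, or if every obedient outcome must be induced. We keep the prior fixed and ask only for the value.\footnote{They report that a supplementary appendix contains a weaker sufficient nondegeneracy condition, and an example in which the value is attained with neither complete provability nor compatible rankings. We have not seen that appendix. The observation that such examples exist is theirs; our contribution is the characterization.} Other papers compare persuasion with mediation alone or with evidence alone.\footnote{See \citet{salamanca} and \citet{corraodai} for mediation without evidence, and \citet{titovazhang} for evidence without mediation.}

The two specifications of evidence come from the literature on communication and mechanism design with partial verifiability.\footnote{\citet{forgeskoessler} and \citet{bullwatson} allow unverifiable reports alongside evidence. Normality is the term of \citet{bullwatson} for the full reports condition of \citet{lipmanseppi}.} It is also known that limited evidence can make a single design problem NP-hard.\footnote{See \citet{auletta}, \citet{sher}, \citet{hoefer}, and \citet{zcc}.} Our hardness result concerns a different question, which quantifies over all receivers.

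\section{Model}\label{sec:model}

The sender's type \(\theta\) lies in a finite set \(\Theta\) and has a full-support prior \(\mu\). The receiver takes an action in a finite set \(A\). Payoffs are \(v(a,\theta)\) for the sender (he) and \(u(a,\theta)\) for the receiver (she). As in \citet{wz}, no type is indifferent among all actions, unless we say otherwise.

An \emph{evidence structure} \(\mathcal E\) consists of a finite set \(M\) of messages and, for each \(m\in M\), the nonempty set \(E_m\subseteq\Theta\) of types able to send it. There is a message \(m_0\) with \(E_{m_0}=\Theta\). A message with \(E_m=\{\theta\}\) is \emph{exclusive} to \(\theta\), and \emph{complete provability} means that each type has one.

Under \emph{direct disclosure}, the receiver sees the sender's message and acts. Under \emph{mediation}, a mediator commits in advance to a stochastic map from messages to a finite set of signals, and the receiver sees only the signal. The solution concept is sequential equilibrium, which exists in every finite game with perfect recall \citep{krepswilson}.

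An \emph{outcome} is a map \(q\colon\Theta\to\Delta(A)\). It is a \emph{mediation outcome} if some mediated equilibrium induces it. It is \emph{obedient} if
\[
\sum_\theta\mu(\theta)q(a\mid\theta)\,[u(a,\theta)-u(b,\theta)]\ge0\qquad\text{for all }a,b\in A.
\]
Let \(\VB\) be the sender's largest \textit{ex ante} payoff over obedient outcomes, which is his persuasion value \citep{kg}. Let \(\VD\) and \(\VM\) be the suprema of his equilibrium payoffs under direct disclosure and under mediation. Then \(\VD\le\VM\le\VB\). Holding \(\mathcal E\), \(A\), \(v\), and \(\mu\) fixed, we study two properties:
\begin{gather}
\VM=\VB\quad\text{for every }u;\tag{V}\label{V}\\
\VB>\VD\ \Longrightarrow\ \VM>\VD\quad\text{for every }u.\tag{I}\label{I}
\end{gather}
Clearly \eqref{V} implies \eqref{I}.

The \emph{payoff vector} \(v_a\in\R^\Theta\) of action \(a\) has coordinates \(v_a(\theta)\coloneqq\mu(\theta)v(a,\theta)\). Its coordinate sum \(\bar v(a)\) is the sender's \textit{ex ante} payoff from \(a\). Rankings are \emph{compatible} if any two payoff vectors are ordered coordinatewise. The nondegeneracy condition is
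\begin{equation}\tag{ND}\label{ND}
\bar v(a)=\bar v(b)\ \Longrightarrow\ v_a=v_b\qquad\text{for all }a,b\in A.
\end{equation}
Theorem 3.3 of \citet{wz} says that, under \eqref{ND}, four statements are equivalent: (a) complete provability holds and rankings are compatible; (b) for every \(u\), all obedient outcomes are mediation outcomes; (c) property \eqref{V}; (d) property \eqref{I}. It also says that (a) and (b) are equivalent without \eqref{ND}.

We write \(e_i\) for the unit vector of type \(i\), \(\one_X\) for the indicator vector of \(X\subseteq\Theta\), \(\one\) for \(\one_\Theta\), and \(\delta_a\) for the lottery that is sure to choose \(a\).

\section{Evidence and the persuasion value}\label{sec:value}

When does \eqref{V} hold if \eqref{ND} is not assumed? We first consider arbitrary evidence structures and then two standard classes. The proofs are in the appendix.

\subsection{Arbitrary evidence}

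We say that \emph{conflicts are balanced} if
\begin{equation}\tag{B}\label{B}
\begin{gathered}
\text{for all }a,b\in A,\text{ either }v_a\ge v_b,\text{ or }v_a\le v_b,\\
\text{or }v_a-v_b\text{ is a multiple of }e_i-e_j\text{ for some types }i,j.
\end{gathered}
\end{equation}
Group the actions into \emph{tiers} according to the value of \(\bar v\), and let
\[
W(a)\coloneqq\Bigl\{i\in\Theta\colon v_a(i)=\min_{b\in A}v_b(i)\Bigr\}
\]
be the set of types for whom \(a\) is worst. These types never envy someone who receives \(a\). A \emph{certificate} for a pair \((\theta,a)\) is a message \(m\) with
\[
\theta\in E_m\subseteq\{\theta\}\cup W(a).
\]
If there are at least two tiers, we call every pair \((\theta,a)\) \emph{relevant}. If there is only one tier, \((\theta,a)\) is relevant when \(W(a)\) contains a type other than \(\theta\) who is not indifferent among all actions. Our two conditions on evidence are:
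\begin{gather}
\text{every relevant pair has a certificate;}\tag{C}\label{C}\\
\begin{gathered}
\text{every relevant pair can be assigned a certificate}\\
\text{so that no message is assigned to two different types.}
\end{gathered}\tag{C*}\label{Cs}
\end{gather}

Finally, preferences \emph{contain a guessing game} if the payoff vectors of the highest tier form a set \(\{z+se_i\colon i\in K\}\), with \(z\in\R^\Theta\), \(s>0\), and \(K\subseteq\Theta\), and at least three types \(i\in K\) have \(z(i)=\min_a v_a(i)\). In words, each action that is best \textit{ex ante} names one type and rewards him, and at least three types get their lowest payoff when someone else is named.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Conditions \eqref{B} and \eqref{Cs} together imply \eqref{V}, and \eqref{V} implies \eqref{B} and \eqref{C}. Both implications allow types who are indifferent among all actions.
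\item If preferences do not contain a guessing game, then \eqref{V} holds if and only if \eqref{B} and \eqref{Cs} hold. In this case \eqref{V} can be decided in polynomial time.
\end{enumerate}
\end{theorem}

Under \eqref{ND} there is no guessing game, and \eqref{B} is compatibility. An action in the highest tier is then worst for nobody, so \eqref{Cs} is complete provability. This recovers the equivalence of (a) and (c) above.

For a case not covered by \eqref{ND}, take three equally likely types and three actions that pay them \((1,0,1)\), \((0,1,1)\), and \((0,0,0)\). Property \eqref{V} holds exactly when types 1 and 2 have exclusive messages and type 3 has a message ruling out type 1 and a message ruling out type 2. He need not be able to rule out both at once.

Two ideas give sufficiency. First, split the lottery that type \(\theta\) receives under persuasion into lotteries that he likes equally and that use at most two actions each. Under \eqref{B}, if \(\theta\) is not indifferent between two actions, the remaining types agree on which is better. A certificate for the better action therefore keeps away every type who might want that lottery. Second, the mediator must deter nondisclosure although no action need be worst for all types. This is impossible for some obedient outcomes. An optimal outcome, however, cannot be improved by merging its lowest recommendations, and under \eqref{B} this fact produces a lottery that no type strictly prefers to his own.

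For the necessity of certificates, we construct a receiver against whom every optimal outcome gives \(\theta\) the action \(a\) for sure, while every other type outside \(W(a)\) gets strictly less than his payoff from \(a\). The message that \(\theta\) sends must then be a certificate.

\begin{corollary}\label{cor:weakest}
Fix \(A\), \(v\), and \(\mu\). Property \eqref{V} holds for some evidence structure if and only if conflicts are balanced, and it then holds under complete provability. Statements \textup{(a)--(d)} are equivalent under every evidence structure if and only if rankings are compatible or conflicts are not balanced.
\end{corollary}

\subsection{Labeled and normal evidence}

The gap between \eqref{C} and \eqref{Cs} arises because the mediator attaches only one lottery to each message. Suppose the sender may add an unverifiable report of his type. The resulting \emph{labeled} evidence structure \(\mathcal E^+\) has message space \(M\times\Theta\), with \(E_{(m,t)}=E_m\).

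\begin{theorem}\label{thm:labels}
For every \(\mathcal E\), \(A\), \(v\), and \(\mu\), including those with types who are indifferent among all actions, the following statements are equivalent:
\begin{enumerate}
\item Conflicts are balanced, and every relevant pair has a certificate in \(\mathcal E\).
\item Under \(\mathcal E^+\), \(\VM=\VB\) for every receiver payoff \(u\).
\end{enumerate}
\end{theorem}

The evidence required can fall far short of complete provability. Suppose there are \(n\ge3\) equally likely types, \(A=\Theta\), and the sender earns one if the receiver guesses his type and zero otherwise. Condition \eqref{C} says that no type can send all the messages of another. It is thus enough that the sender can certify any one binary digit of his type. This takes at most \(2\lceil\log_2n\rceil\) pieces of evidence, whereas complete provability takes \(n\).

Next, call \(\mathcal E\) \emph{normal} if each type has a single message that rules out every type ruled out by any of his messages. Here labels are not needed, and we can also characterize \eqref{I}.

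\begin{proposition}\label{prop:normal}
Suppose \(\mathcal E\) is normal. Unless there are exactly two types and one tier, the following statements are equivalent:
\begin{enumerate}
\item Complete provability holds and conflicts are balanced.
\item Property \eqref{V} holds.
\item Property \eqref{I} holds.
\end{enumerate}
With two types and one tier, each of \eqref{V} and \eqref{I} holds if and only if \(|M|\ge2\).
\end{proposition}

\section{Limits of the characterization}\label{sec:limits}

We now ask whether guessing games could be brought into part (ii) of Theorem~\ref{thm:main}, and whether \eqref{I} could be added to its equivalence. Both answers are negative.

\subsection{Guessing games}

\begin{theorem}\label{thm:hard}
Deciding whether \eqref{V} holds is \(\Pi_2^p\)-hard, even when the prior is uniform, sender payoffs lie in \(\{0,1\}\), and each action pays one to at most one type. In this class conflicts are balanced, \eqref{C} is not sufficient for \eqref{V}, and \eqref{Cs} is not necessary.
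\end{theorem}

Condition \eqref{Cs} can be verified by exhibiting an assignment of messages. A criterion by forbidden configurations can be refuted by exhibiting one. Unless \(\mathrm{NP}=\mathrm{coNP}\), Theorem~\ref{thm:hard} excludes every general criterion of either kind whose witnesses can be checked in polynomial time.

The difficulty is that two types can sometimes share a message, but only if each is sometimes taken for the other. The receiver's preferences determine which types compete for messages, and the mediator must then allocate the messages. These two choices play the roles of a universal and an existential quantifier.

\subsection{Improving on direct disclosure}

\begin{proposition}\label{prop:weaker}
Let \(\Theta=\{1,\dots,7\}\) with the uniform prior, let \(A=\{a_1,\dots,a_7\}\), and let \(v(a_j,i)\) be \(-1\) if \(i=j\) and \(0\) otherwise. Suppose the messages are \(m_0\), an exclusive message for each of types \(1,\dots,6\), and a message with \(E_m=\{i,7\}\) for each \(i\le5\). Then \eqref{I} holds and \eqref{V} fails.
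\end{proposition}

Type 7 has no certificate for \(a_6\), so \eqref{V} fails. But any gain from persuasion can be replaced by a possibly smaller gain for which his messages suffice. We do not characterize \eqref{I} for evidence that is not normal, beyond showing that it requires \eqref{B}.

\appendix
\section{Proofs}\label{app:proofs}

Write \(u_a(i)\coloneqq\mu(i)u(a,i)\) and \(q_a(i)\coloneqq q(a\mid i)\), and call \(q_a\) the \emph{column} of \(a\). Obedience reads \((u_a-u_b)\cdot q_a\ge0\). We usually specify a receiver through the vectors \(u_a\), and we make every action that we do not mention strictly dominated. An obedient outcome is \emph{optimal} if it attains \(\VB\).

For a lottery \(\ell\), let \(v_\ell\coloneqq\sum_a\ell(a)v_a\). Given an outcome \(q\), let \(w(i)\coloneqq\sum_aq_a(i)v_a(i)\). A lottery \(\ell\) is \emph{safe} for message \(m\) if \(v_\ell(i)\le w(i)\) for all \(i\in E_m\). A \emph{reporting plan} for \(q\) consists of a sender strategy \(\sigma\) and a safe lottery \(\ell_m\) for each message that \(\sigma\) uses, such that \(q(\theta)=\sum_m\sigma(m\mid\theta)\ell_m\) for every \(\theta\). In a reporting plan, every message used by \(\theta\) has \(v_{\ell_m}(\theta)=w(\theta)\).

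\subsection{Proof of Theorem~\ref{thm:main}}

We begin with two lemmas. They, and the first three claims below, allow types who are indifferent among all actions.

\begin{lemma}\label{lem:tiers}
Suppose \eqref{B} holds.
\begin{enumerate}
\item If \(\bar v(a)>\bar v(b)\), then \(v_a\ge v_b\).
\item Let \(D\) be a nonempty subset of a tier. Then \(\{v_a\colon a\in D\}\) is a single point, or lies on a \emph{line} \(z+\R(e_i-e_j)\), or is a \emph{simplex} \(\{z+se_i\colon i\in K\}\) with \(s\ne0\) and \(|K|\ge3\).
\item If \(x\in\R^\Theta\) has the same coordinate sum as these vectors, and \(\min_{a\in D}v_a(i)\le x(i)\le\max_{a\in D}v_a(i)\) for all \(i\), then \(x=v_\ell\) for some \(\ell\in\Delta(D)\).
\item Suppose type \(k\) is not indifferent on the lowest tier, \(b\) lies in that tier, and \(k\in W(b)\). There is \(t>0\) such that, for every \(i\notin W(b)\), some action \(b_i\) has \(v_{b_i}=v_b+t(e_k-e_i)\).
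\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. For (ii), any two distinct vectors in the set have the same sum and differ in exactly two coordinates. Suppose \(x,x',x''\) belong to it and are not collinear. Then \(x-x'\) and \(x-x''\) have different supports. Their difference has only two nonzero coordinates, so the supports share one coordinate and the two vectors agree there. Thus, after naming the types, \(x-x'=s(e_1-e_2)\) and \(x-x''=s(e_1-e_3)\). Translating and dividing by \(s\), we may take the three vectors to be \(e_1,e_2,e_3\).

A further vector \(p\) differs from \(e_j\) in \(|\supp p|+1\), \(|\supp p|-1\), or \(|\supp p|\) coordinates, according as \(p(j)\) is zero, one, or neither. This number equals two, so the same alternative holds for \(j=1,2,3\). The second alternative gives \(p=e_1+e_2+e_3\), which has the wrong sum. The third gives \(2=|\supp p|\ge3\). Hence the first holds, and \(p\) is a unit vector. This proves (ii).

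Part (iii) is clear for a point or a line. For a simplex, \(x=z+s\lambda\), where \(\lambda\) is nonnegative, is supported on \(K\), and sums to one.

For (iv), part (i) shows that each type's lowest payoff is attained in the lowest tier. If that tier lies on a line, just one type is outside \(W(b)\), and any other vector of the tier will do. If it is a simplex with \(s>0\), then \(v_b=z+se_i\) for some \(i\ne k\), only \(i\) is outside \(W(b)\), and we take \(z+se_k\). If \(s<0\), then \(v_b=z+se_k\), and we take \(z+se_i\) for each \(i\in K\setminus\{k\}\).
\end{proof}

\begin{lemma}\label{lem:plans}
Fix a receiver payoff.
\begin{enumerate}
\item If \(\VM=\VB\), some optimal outcome has a reporting plan.
\item Let \(q\) be obedient and have a reporting plan. Suppose a lottery \(\ell^0\) with \(v_{\ell^0}\le w\) is supported on the actions used by \(q\) and at most one other action \(b\), which is a best response to some belief. Then \(q\) is a mediation outcome.
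\item Under \eqref{B}, every optimal outcome with a reporting plan is a mediation outcome.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use the compactness argument of \citet{wz}. A mediated equilibrium determines a sender strategy, an obedient outcome, and a safe lottery after every message. These objects satisfy closed conditions in a product of simplices. Take a limit along equilibria whose payoffs approach \(\VM\).

(ii) After a used message \(m\), the mediator recommends an action drawn from \(\ell_m\). After an unused message it draws from \(\ell_{m_0}\) if \(m_0\) is used, and from \(\ell^0\) otherwise. The receiver follows recommendations. No type gains by deviating, and obedience covers the recommendations that occur under \(q\).

The only other possible recommendation is \(b\), and it is possible only if \(m_0\) is unused. Let \(b\) be optimal at belief \(\nu\). Every type has an unused message, so we can perturb \(\sigma\) to a completely mixed strategy in which type \(i\) sends unused messages with total probability \(\varepsilon(\nu(i)+\varepsilon)/\mu(i)\). Only unused messages generate \(b\), and all do so with the same probability. The belief after \(b\) therefore converges to \(\nu\) as \(\varepsilon\to0\), and we have a sequential equilibrium.

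(iii) We construct \(\ell^0\). Let \(\kappa\) be the lowest value of \(\bar v\) among actions used by \(q\), let \(A'\) be the set of used actions with that value, and let \(\rho=\sum_{a\in A'}q_a\). Choose \(b\in A\) maximizing \(u_b\cdot\rho\). Replacing every recommendation in \(A'\) by \(b\) preserves obedience, so optimality gives
\begin{equation}\label{eq:merge}
\sum_{a\in A'}v_a\cdot q_a\ge v_b\cdot\rho .
\end{equation}
If \(\bar v(b)<\kappa\), take \(\ell^0=\delta_b\), using Lemma~\ref{lem:tiers}(i). If \(\bar v(b)=\kappa\), put \(c=b\). If \(\bar v(b)>\kappa\), choose any \(c\in A'\). In the last two cases \(v_c\le v_b\), and \(D=A'\cup\{c\}\) lies in one tier. Define
\[
\widetilde w(i)=\sum_{a\in A'}q_a(i)v_a(i)+(1-\rho(i))v_c(i).
\]
Then \(\widetilde w\le w\) by Lemma~\ref{lem:tiers}(i), and \(\one\cdot\widetilde w\ge\kappa\) by \eqref{eq:merge}. Each \(\widetilde w(i)\) lies between \(\min_{a\in D}v_a(i)\) and \(\max_{a\in D}v_a(i)\). Lower the coordinates toward these minima until their sum is \(\kappa\). By Lemma~\ref{lem:tiers}(iii), the result is \(v_{\ell^0}\) for some \(\ell^0\in\Delta(D)\).
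\end{proof}

We now prove the theorem in four claims.

\begin{claim}\label{claim:suff}
Conditions \eqref{B} and \eqref{Cs} imply \eqref{V}.
\end{claim}

\begin{proof}[Proof of the claim]
Let \(J\) be the set of types who are not indifferent among all actions. The claim is trivial if \(J\) is empty. Otherwise fix \(u\), an optimal outcome \(q\), and a type \(\theta\). Write \(q(\theta)\) as a mixture of extreme points of \(\{\ell\in\Delta(A)\colon v_\ell(\theta)=w(\theta)\}\), which we call pieces. A piece \(\ell\) is supported on one action, or on two actions between which \(\theta\) is not indifferent. By \eqref{B}, the payoff vectors of two such actions are ordered on \(\Theta\setminus\{\theta\}\). So some action \(a\) satisfies \(v_\ell(i)\le v_a(i)\) for all \(i\ne\theta\). If \((\theta,a)\) is relevant, then \(\ell\) is safe for its assigned certificate, because \(v_a(i)\le w(i)\) for \(i\in W(a)\).

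Suppose \((\theta,a)\) is not relevant. Then there is one tier, and \(|J|\ge2\). The tier is not a simplex with \(s>0\), since in such a simplex every action is worst for at least two members of \(J\). Always recommending a best response to the prior is obedient, so \(\one\cdot w\ge\one\cdot v_\ell\). The vectors \(w\) and \(v_\ell\) agree at \(\theta\) and outside \(J\). Hence \(v_\ell(k)\le w(k)\) for some \(k\in J\setminus\{\theta\}\). Let \(a'\) be worst for \(k\). On a line, or a simplex with \(s<0\), we have \(W(a')\cap J=\{k\}\). So \((\theta,a')\) is relevant and \(\ell\) is safe for its assigned certificate.

Let each type draw a piece and send the certificate found for it. No message is used by two types, so we may attach to each used message the conditional average of the pieces sent through it. Averages of safe lotteries are safe. This is a reporting plan, and Lemma~\ref{lem:plans}(iii) applies.
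\end{proof}

\begin{claim}\label{claim:B}
If \eqref{B} fails, then \(\VD=\VM<\VB\) for some \(u\).
\end{claim}

\begin{proof}[Proof of the claim]
We modify the two-action construction of \citet{wz} so that it covers ties in \(\bar v\). Let \(d=v_a-v_b\) violate \eqref{B}. Interchanging \(a\) and \(b\) if necessary, either \(d\) has at least two positive coordinates, or it has exactly two nonzero coordinates and a positive sum. Choose \(i,j\) with \(d(i)>0>d(j)\) and a number \(\gamma>-d(j)/d(i)\), with \(\gamma<1\) in the second case. Put \(u_b=0\). Let \(u_a\) equal \(-1\) at \(i\), \(\gamma\) at \(j\), \(-\gamma\) at the other types with \(d>0\), and zero elsewhere. In both cases \(u_a\cdot\one<0\).

In a mediated equilibrium only \(a\) and \(b\) are played. Let \(p_0\) be the probability of \(a\) after \(m_0\). Then \(q_a\ge p_0\) where \(d>0\), and \(q_a\le p_0\) where \(d<0\). Hence \(0\le u_a\cdot q_a\le p_0\,u_a\cdot\one\), and \(p_0=0\). So \(q_a=0\) where \(d<0\), and obedience then forces \(q_a=0\) where \(d>0\). Every mediated equilibrium, and in particular every direct-disclosure equilibrium, pays \(\bar v(b)\). But for small \(\varepsilon>0\), the outcome with \(q_a=\varepsilon(\gamma e_i+e_j)\) and \(q_b=\one-q_a\) is obedient and pays more.
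\end{proof}

\begin{claim}\label{claim:envy}
Suppose \eqref{B} holds and \(W(a)\cup\{\theta\}\ne\Theta\). Suppose also that either \(a\) is not in the lowest tier, or there is one tier and \((\theta,a)\) is relevant. Then, for some \(u\), every optimal outcome has \(q_a(\theta)=1\) and \(w(i)<v_a(i)\) for all \(i\notin W(a)\cup\{\theta\}\).
\end{claim}

\begin{proof}[Proof of the claim]
\emph{Case 1: \(a\) is not in the lowest tier.} If some type is not indifferent on the lowest tier, then at least two are not. Let \(k\ne\theta\) be one of them, and let \(b\) be an action in that tier that is worst for \(k\). Otherwise, let \(b\) be any action in the lowest tier and let \(k\) be any type outside \(W(a)\cup\{\theta\}\). Either way, \(k\in W(b)\), \(d\coloneqq v_a-v_b\ge0\), and \(d(k)>0\). Put
\[
X=\Theta\setminus(W(b)\cup\{\theta\}),\qquad R=W(b)\setminus\{\theta,k\},\qquad N=|X|,\qquad\eta=\frac1{4N+4}.
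\]
If \(X\) is nonempty, Lemma~\ref{lem:tiers}(iv) lets us rescale \(v\) so that there are actions \(b_i\), \(i\in X\), with \(v_{b_i}=v_b+e_k-e_i\). Then \(d(k)\ge1\) because \(v_a\ge v_{b_i}\). If \(X\) is empty, rescale so that \(d(k)=1\).

Define an outcome \(q^*\) by
\begin{gather*}
q^*_a=e_\theta+\tfrac12e_k+(1-\eta)\one_X,\qquad q^*_{b_i}=\eta e_i+\eta(1+\eta)e_k,\\
q^*_b=\bigl[\tfrac12-N\eta(1+\eta)\bigr]e_k+\one_R .
\end{gather*}
The bracket is positive. Let \(\pi=\beta e_\theta+\eta\one_X\), where \(\beta\) solves \((\pi-d)\cdot q^*_a=0\). Then \(\beta\ge\frac12-N\eta>0\). Set \(u_b=0\) and
\[
u_{b_i}=(1+\eta)e_i-e_k-\bigl(\tfrac12-\eta^2\bigr)e_\theta,\qquad
u_a=\pi-d-\one_R+\frac1{N+1}\sum_{i\in X}u_{b_i}.
\]
At \(q^*_a\), all these actions give the receiver zero. At \(q^*_{b_i}\), actions \(b\) and \(b_i\) give zero and the others give less; for \(a\) this uses \(d(k)\ge1>\eta\). At \(q^*_b\), no action gives more than zero. So \(q^*\) is obedient.

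An obedient outcome \(q\) pays the sender \(\bar v(b)+G\), where \(G=d\cdot q_a+\sum_{i\in X}(e_k-e_i)\cdot q_{b_i}\). Its columns sum to \(\one\), so
\begin{align*}
\pi\cdot\one-G={}&\pi\cdot q_b+\sum_{i\in X}u_{b_i}\cdot q_{b_i}
+\sum_{i\in X}\Bigl[\eta\one_{X\setminus\{i\}}+\bigl(\beta+\tfrac12-\eta^2\bigr)e_\theta\Bigr]\cdot q_{b_i}\\
&+\one_R\cdot q_a+\frac1{N+1}\Bigl[u_a\cdot q_a+\sum_{i\in X}(u_a-u_{b_i})\cdot q_a\Bigr].
\end{align*}
Every term on the right is nonnegative, and every term vanishes at \(q^*\). Hence they all vanish at any optimal \(q\). It follows that \(q_a(\theta)=1\), that \(q_a=0\) on \(R\), that each \(i\in X\) receives only \(a\) and \(b_i\), and that \(u_{b_i}\cdot q_a=0=(\pi-d)\cdot q_a\).

The equations \(u_{b_i}\cdot q_a=0\) show that \(q_a-q^*_a\) is a multiple of \(h=\one_X+(1+\eta)e_k\). Since \((\pi-d)\cdot h\le N\eta-1<0\), the multiple is zero. Thus \(q_{b_i}(i)=\eta\), and \(u_{b_i}\cdot q_{b_i}=0\) gives \(q_{b_i}(k)=\eta(1+\eta)\). Consequently \(q_b(k)>0\).

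Every action used has a payoff vector at most \(v_a\). With positive probability, type \(i\in X\) receives \(b_i\) and type \(k\) receives \(b\), which they like strictly less than \(a\). Types in \(R\) receive only their worst payoff. This proves Case 1.

\emph{Case 2: there is one tier.} Choose \(k\in W(a)\setminus\{\theta\}\) who is not indifferent among all actions. Put \(X=\Theta\setminus(W(a)\cup\{\theta\})\) and \(N=|X|\ge1\). After rescaling, Lemma~\ref{lem:tiers}(iv) gives actions \(b_i\), \(i\in X\), with \(v_{b_i}=v_a+e_k-e_i\). Set \(u_a=0\) and
\[
u_{b_i}=e_i-\frac1N\one_{X\setminus\{i\}}-\frac12e_k-\frac1N\Bigl(1-\frac1{2N}\Bigr)e_\theta .
\]
Write \(c_i=q_{b_i}(i)\). Obedience gives \(u_{b_i}\cdot q_{b_i}\ge0\), so \(c_i\ge\frac12q_{b_i}(k)\). The sender's gain over \(\bar v(a)\), which is \(\sum_{i\in X}[q_{b_i}(k)-c_i]\), is therefore at most \(\frac12\). The outcome with \(q_{b_i}=\frac1N(e_k+\frac12e_i)\) and all remaining probability on \(a\) attains this bound. It is obedient, because \(u_{b_i}\) has inner product zero with \(q_a\) and \(q_{b_i}\), and negative inner product with \(q_{b_j}\) for \(j\ne i\).

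Every optimal outcome must attain the bound as well. It then has \(q_a(\theta)=1\), \(q_a(k)=0\), \(q_a(i)=1-c_i\) for \(i\in X\), and \(\sum_{i\in X}c_i=\frac12\). Obedience of \(a\) now reads
\[
0\ge u_{b_i}\cdot q_a=\Bigl(1+\frac1N\Bigr)\Bigl(\frac1{2N}-c_i\Bigr).
\]
So \(w(i)=v_a(i)-c_i<v_a(i)\) for all \(i\in X\).
\end{proof}

Suppose \eqref{V} holds. Claim~\ref{claim:B} gives \eqref{B}. To prove \eqref{C}, it suffices to consider relevant pairs with \(a\) in the highest tier, since \(W(a)\subseteq W(b)\) for every \(b\) in a lower tier. If \(W(a)\cup\{\theta\}=\Theta\), then \(m_0\) is a certificate. Otherwise take \(u\) from Claim~\ref{claim:envy} and a reporting plan from Lemma~\ref{lem:plans}(i). A message used by \(\theta\) carries the lottery \(\delta_a\), and safety makes it a certificate. With Claim~\ref{claim:suff}, this proves part (i) of the theorem.

From now on no type is indifferent among all actions. The next claim completes part (ii).

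\begin{claim}\label{claim:separate}
Suppose \eqref{B} holds and preferences do not contain a guessing game. Then \eqref{V} implies \eqref{Cs}, and \eqref{Cs} can be decided in polynomial time.
\end{claim}

\begin{proof}[Proof of the claim]
\emph{At least two tiers.} We show that \eqref{Cs} is equivalent to \eqref{C}, which can be checked pair by pair. Assume \eqref{C}. Let \(Z\) be the union of the sets \(W(a)\) over the highest tier. Each type's best payoff is attained in that tier, so no member of \(Z\) is indifferent on it.

Each \(\theta\in Z\) has an action \(a\) with \(W(a)\subseteq\{\theta\}\). If the highest tier lies on a line or is a simplex with \(s<0\), take an action in it that is worst for \(\theta\); it is best for everyone else. If the tier is a simplex with \(s>0\), then \(|Z|\le2\) because there is no guessing game. Take \(v_a=z+se_i\) if \(Z=\{\theta,i\}\) has two members, and any action in the tier if \(Z=\{\theta\}\).

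By \eqref{C}, each type in \(Z\) therefore has an exclusive message, which we assign to all his pairs. To each \(\theta\notin Z\), assign certificates for the highest-tier actions, and reuse one of them for the lower actions. These messages have \(E_m\setminus Z=\{\theta\}\), so no message is assigned to two types.

\emph{One tier, lying on a line.} There are exactly two types, and any message available to a type is a certificate for his relevant pairs. Thus \eqref{Cs} says that \(|M|\ge2\). If \(M=\{m_0\}\), every equilibrium pays the common value of \(\bar v\), while persuasion pays strictly more when \(u=v\). So \eqref{I} and \eqref{V} both fail.

\emph{One tier, forming a simplex.} Here \(K=\Theta\), and \(s<0\) because there is no guessing game. After rescaling, choose actions \(a_i\) with \(v_{a_i}=z-e_i\), so that \(W(a_i)=\{i\}\). Condition \eqref{C} says that each type \(\theta\) without an exclusive message has a message with \(E_m=\{\theta,k\}\) for each \(k\ne\theta\). Condition \eqref{Cs} adds that there are two such messages if \(k\) also lacks an exclusive message. Both requirements can be checked directly. It remains to show that \eqref{V} gives any two types \(\theta,k\) distinct messages that rule out \(X=\Theta\setminus\{\theta,k\}\).

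Consider an auxiliary problem with types \(X\cup\{*\}\), actions \(a_i\) with payoff vectors \(-e_i\) for \(i\in X\), and an action \(a_*\) with payoff vector zero. Claim~\ref{claim:envy}, applied to \((*,a_*)\), gives receiver vectors \(\widehat u\) under which every optimal outcome gives \(a_*\) to \(*\) for sure and gives \(a_i\) to each \(i\in X\) with positive probability.

In the original problem, give \(a_i\) the receiver vector \(\widehat u_{a_i}\) for \(i\in X\), and give both \(a_\theta\) and \(a_k\) the vector \(\widehat u_{a_*}\). In each vector, replace coordinate \(*\) by coordinates \(\theta\) and \(k\), each half as large. Averaging rows \(\theta,k\) and adding columns \(a_\theta,a_k\) turns an obedient outcome \(q\) into an obedient auxiliary outcome \(\widehat q\). Up to a constant, the payoff from \(q\) is the payoff from \(\widehat q\) minus \(q(a_\theta\mid\theta)+q(a_k\mid k)\). Conversely, an optimal \(\widehat q\), with \(\widehat q_{a_*}=e_*+p\), comes from the obedient outcome with \(q_{a_k}=e_\theta+p/2\), \(q_{a_\theta}=e_k+p/2\), and the other columns unchanged.

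So every optimal \(q\) has an optimal image \(\widehat q\) and gives \(a_k\) to \(\theta\) and \(a_\theta\) to \(k\) for sure. Each type in \(X\) strictly prefers these two actions to his own lottery. In a reporting plan, \(\theta\) and \(k\) must therefore use distinct messages that rule out \(X\).
\end{proof}

\subsection{Proof of Corollary~\ref{cor:weakest}}

\begin{proof}
Complete provability implies \eqref{Cs}, so the first assertion follows from Theorem~\ref{thm:main}(i). Compatible rankings imply \eqref{ND}, in which case (a)--(d) are equivalent by the theorem of \citet{wz}. If \eqref{B} fails, then (a) fails, and Claim~\ref{claim:B} shows that (b)--(d) fail too. If \eqref{B} holds but rankings are not compatible, then under complete provability (c) holds and (a) does not.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:labels}}

\begin{proof}
Condition \eqref{C} holds for \(\mathcal E^+\) exactly when it holds for \(\mathcal E\). When it does, assign to each relevant pair \((\theta,a)\) a message \((m,\theta)\), where \(m\) is a certificate for that pair. This gives \eqref{Cs} for \(\mathcal E^+\). Now apply Theorem~\ref{thm:main}(i) to \(\mathcal E^+\).
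\end{proof}

\subsection{Proof of Proposition~\ref{prop:normal}}

\begin{proof}
With two types and one tier, \eqref{B} is automatic, and the assertion follows from Claim~\ref{claim:suff} and the proof of Claim~\ref{claim:separate}. Exclude that case. Statement (i) implies (ii) by Corollary~\ref{cor:weakest}, and (ii) implies (iii).

Assume \eqref{I}. Claim~\ref{claim:B} gives \eqref{B}. Suppose \(\theta\) has no exclusive message. By normality, some \(i\ne\theta\) can send every message that \(\theta\) can. There are actions \(a,b\) for which \(d=v_a-v_b\) has \(d(i)>0\) and \(d(\theta)\ge0\). Otherwise, by \eqref{B}, any two payoff vectors that differ at \(i\) would differ by a multiple of \(e_i-e_\theta\). Since \(i\) is not indifferent among all actions, all payoff vectors would lie on one such line, which is the excluded case.

Set \(u_b=0\) and \(u_a=e_\theta-2\,\one_{\Theta\setminus\{\theta\}}\). Every mediated equilibrium has \(q_a(i)\ge q_a(\theta)\), so obedience forces \(q_a=0\). Hence \(\VD=\VM=\bar v(b)\). The outcome with \(q_a=e_\theta+\frac12e_i\) and \(q_b=\one-q_a\) is obedient and pays more, contradicting \eqref{I}.
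\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

\begin{proof}
Deciding the truth of \(\forall x_1\cdots\forall x_m\,\exists y_1\cdots\exists y_n\,\varphi\), with \(\varphi\) in conjunctive normal form, is \(\Pi_2^p\)-complete \citep{stockmeyer,wrathall}. Given such a formula, let \(\Gamma\) be its set of clauses, and let \(U(\lambda)\) be the set of clauses that do not contain the literal \(\lambda\).

The \emph{core types} are \(r\), \(p\), the clauses, a type \(t_y\) for each existential variable \(y\), and types \(t_x,t_{\neg x}\) for each universal variable \(x\). Each core type \(i\) also has a \emph{twin} type \(i'\). The prior is uniform. For every type \(i\) there is an action \(a_i\) that pays one to \(i\) and zero to the others. For every core type \(i\) and every type \(t\) there is a \emph{null} action \(b_{it}\) that pays zero to all. Condition \eqref{B} holds.

Type \(p\), the clauses, and the twins have exclusive messages. Apart from these and \(m_0\), the messages are as follows.
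\begin{center}
\begin{tabular}{ll}
Message & Types who can send it\\ \hline
the default of \(r\) & \(\{r\}\cup\Gamma\)\\
the default of \(t_y\) & \(\{t_y,p\}\)\\
\(m_\lambda\), for \(\lambda\in\{y,\neg y\}\) & \(\{t_y,r\}\cup U(\lambda)\)\\
the default of \(t_\lambda\), one for each \(\lambda\in\{x,\neg x\}\) & \(\{t_x,t_{\neg x},p\}\)\\
\(m_\lambda\), for \(\lambda\in\{x,\neg x\}\) & \(\{t_\lambda,p,r\}\cup U(\lambda)\)\\
\(g_x\) & \(\{t_x,t_{\neg x}\}\)\\
\(h_x\) & \(\{t_x,t_{\neg x},r\}\)
\end{tabular}
\end{center}
The construction takes polynomial time. Given an outcome \(q\), write \(\omega_i=q(a_i\mid i)\). A lottery \(\ell\) is safe for \(m\) exactly when \(\ell(a_i)\le\omega_i\) for all \(i\in E_m\).

\medskip
\emph{If the formula is true, \eqref{V} holds.} By Lemma~\ref{lem:plans}(iii), it suffices to find a reporting plan for an arbitrary outcome \(q\). Types with exclusive messages use them. For any other type \(j\), the lottery \(q(j)\) is a mixture of the \emph{\(c\)-pieces} \(\omega_j\delta_{a_j}+(1-\omega_j)\delta_c\), with \(c\ne a_j\). Such a piece is safe for any message if \(c\) is null, and for any message that rules out \(i\) if \(c=a_i\). Each type sends through his default the null pieces and the \(a_i\)-pieces for types \(i\) that it rules out. As before, pieces sent by one type through one message are averaged. We must place the remaining pieces. For each universal variable \(x\) there are two cases.

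First, suppose \(q(a_k\mid j)\le\omega_k\) for \(j=t_\lambda\) and \(k=t_{\neg\lambda}\), for some \(\lambda\in\{x,\neg x\}\). Let \(j\) instead use the pieces
\[
\omega_j\delta_{a_j}+q(a_k\mid j)\delta_{a_k}+[1-\omega_j-q(a_k\mid j)]\delta_c,\qquad c\notin\{a_j,a_k\}.
\]
He sends the one with \(c=a_p\) through \(h_x\) and the others through his default. Type \(k\) sends his \(a_p\)-piece through \(g_x\) and his \(a_j\)-piece through \(m_{\neg\lambda}\). All these lotteries are safe, and \(m_\lambda\) is left free. Declare \(\lambda\) true.

Second, suppose \(q(a_k\mid j)>\omega_k\) for both orderings \((j,k)\) of \(t_x,t_{\neg x}\). Attach to \(g_x\) the safe lottery
\[
\ell=\omega_j\delta_{a_j}+\omega_k\delta_{a_k}+(1-\omega_j-\omega_k)\delta_{a_p},
\]
which is symmetric in the two types. Since \(q(a_p\mid j)<1-\omega_j-\omega_k\), each type \(j=t_\lambda\) can send \(g_x\) with probability \(\alpha=q(a_p\mid j)/(1-\omega_j-\omega_k)<1\). The remainder \((q(j)-\alpha\ell)/(1-\alpha)\) is a lottery with weight \(\omega_j\) on \(a_j\) and none on \(a_p\). He sends its \(a_k\)-piece through \(m_\lambda\) and its other pieces through his default. Now \(h_x\) is left free.

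If the second case occurs for some \(x\), then \(r\) sends all his clause pieces through that \(h_x\), and each \(t_y\) sends his \(a_p\)-piece through \(m_y\). Otherwise all universal variables have received values, and we extend these to an assignment satisfying \(\varphi\). Each \(t_y\) sends his \(a_p\)-piece through the message of the false literal of \(y\). Type \(r\) sends the piece for each clause through the free message \(m_\lambda\) of a true literal in that clause. This completes the plan.

\medskip
\emph{If the formula is false, \eqref{V} fails.} Fix values of the universal variables that have no satisfying extension. Call the following ordered pairs \emph{demands}: \((r,c)\) for each clause \(c\); \((t_y,p)\) for each existential variable; \((t_\lambda,p)\) for each universal literal; and \((t_\lambda,t_{\neg\lambda})\) for each false universal literal. The reverse of a demand is never a demand. With \(\eta=1/(2|\Theta|)\), define for each core type \(i\)
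\[
Q_i=e_{i'}+\eta e_i+2\eta\sum_{j\colon(j,i)\text{ is a demand}}e_j,\qquad\nu_i=\frac{Q_i}{\one\cdot Q_i}.
\]
The beliefs \(\nu_i\) are distinct, and \(\sum_iQ_i\le\one\).

We borrow a receiver from the proof of Theorem 4.1 of \citet{wz}. For core types \(i\), set
\[
u(a_i,\theta)=2\nu_i(\theta)-\|\nu_i\|^2,\qquad u(b_{it},\theta)=u(a_i,\theta)+\varepsilon\bigl(e_t(\theta)-\nu_i(t)\bigr).
\]
At belief \(\nu\), action \(b_{it}\) beats \(a_i\) by \(\varepsilon(\nu(t)-\nu_i(t))\). So some null action is always optimal, and \(a_i\) can be optimal only at \(\nu_i\). At \(\nu_i\), action \(a_i\) beats each other core action \(a_j\) by \(\|\nu_i-\nu_j\|^2\), so it is optimal there when \(\varepsilon>0\) is small.

In an obedient outcome, \(q_{a_i}\) is thus a multiple of \(Q_i\), and the twin's coordinate shows that the multiple is at most one. Taking every multiple equal to one, and pooling the rest on a null best response, is obedient. Hence every optimal outcome has \(q_{a_i}=Q_i\) for all core types \(i\).

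Suppose such an outcome has a reporting plan. Each message used by a core type \(j\) puts probability \(\eta>0\) on \(a_j\). If two core types used the same message, both of their ordered pairs would be demands. So no two core types share a message. Moreover, for each demand \((j,i)\), type \(j\) uses a message that puts probability at least \(2\eta>\omega_i\) on \(a_i\). That message must rule out \(i\).

To rule out \(p\), types \(t_x\) and \(t_{\neg x}\) must between them use both \(g_x\) and \(h_x\). For each false universal literal \(\lambda\), type \(t_\lambda\) must use \(m_\lambda\). Each \(t_y\) must use \(m_y\) or \(m_{\neg y}\); choose one that he uses and declare its literal false. To rule out a clause, \(r\) is left with only the messages \(m_\lambda\) of true literals in that clause. So every clause contains a true literal, a contradiction. By Lemma~\ref{lem:plans}(i), \eqref{V} fails.

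\medskip
Finally, the instance built from the false formula \(\forall x\,(x)\) satisfies \eqref{C}, because each type can rule out each other type. The instance built from the true formula \(\forall x\,\exists y\,(x\vee y)\wedge(\neg x\vee\neg y)\) violates \eqref{Cs}. There, \(t_x\) and \(t_{\neg x}\) need all of \(g_x,h_x,m_x,m_{\neg x}\), type \(t_y\) needs one of \(m_y,m_{\neg y}\), and the other lets \(r\) rule out only one clause.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:weaker}}

\begin{proof}
The pair \((7,a_6)\) is relevant and has no certificate, so \eqref{V} fails by Theorem~\ref{thm:main}. To prove \eqref{I}, let \(L(q)=\sum_iq(a_i\mid i)\). The sender's payoff is \(-L(q)/7\), and an outcome that does not depend on the type has \(L=1\).

Consider a direct-disclosure equilibrium with responses \(\ell_m\). Since \(q(a_i\mid i)\le\ell_{m_0}(a_i)\) for all \(i\), it has \(L\le1\). Suppose \(L<1\). Every type \(j\) who uses \(m\) has \(\ell_m(a_j)=q(a_j\mid j)\). So after each used message \(m\), the receiver sometimes plays an action \(a_j\) such that \(j\) does not use \(m\). Let her play it for sure, keeping the sender's strategy and her beliefs. Every type now gets his highest payoff, so this is an equilibrium and \(\VD=\VB\).

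Thus, if \(\VB>\VD\), every direct-disclosure equilibrium has \(L=1\), while some obedient \(q\) has \(L(q)<1\). It suffices to find an obedient \(q'\) with \(L(q')<1\) that has a reporting plan. Indeed, some lottery \(\ell^0\) on the actions used by \(q'\) then has \(\ell^0(a_i)\ge q'(a_i\mid i)\) for all \(i\), and Lemma~\ref{lem:plans}(ii) applies. Types \(1,\dots,6\) will use their exclusive messages. Let \(A^*\) be the set of best responses to the prior.

Suppose \(A^*\) contains two of \(a_1,\dots,a_5\), say \(a_1\) and \(a_2\). Put \(q'(\theta)=\varepsilon q(\theta)+(1-\varepsilon)\frac12(\delta_{a_1}+\delta_{a_2})\), which is obedient and has \(L<1\). Type 7 sends the messages he shares with types 1 and 2 with equal probability. They carry the lotteries \(q'(7)+\frac14(\delta_{a_1}-\delta_{a_2})\) and \(q'(7)-\frac14(\delta_{a_1}-\delta_{a_2})\), respectively. For small \(\varepsilon>0\) these are safe.

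Otherwise \(A^*\) contains at most one of \(a_1,\dots,a_5\), and \(|A^*|\le3\). Fix \(b\in A^*\). For \(t\in\R_+^{A\setminus A^*}\), define possibly signed columns
\[
q^t_c=t_cq_c\quad(c\notin A^*),\qquad q^t_b=q_b+\sum_{c\notin A^*}(1-t_c)q_c,
\]
leaving the other columns of \(q\) unchanged. Require that \(L(q^t)=L(q)\) and that \((u_b-u_{b'})\cdot q^t_b=(u_b-u_{b'})\cdot q_b\) for each \(b'\in A^*\setminus\{b\}\). These are at most three linear equations in \(t\), and \(t\equiv1\) solves them. So they have a nonnegative solution with at most three nonzero coordinates.

For this solution, let \(q'\) put weight \(\varepsilon\) on \(q^t\) and weight \(1-\varepsilon\) on the uniform lottery over \(A^*\). For small \(\varepsilon>0\), this is an outcome with \(L(q')<1\). Only the obedience of \(b\) is in question. It holds against actions in \(A^*\) by the equations, and against other actions because they are strictly worse at the prior. The outcome \(q'\) uses at most four of \(a_1,\dots,a_5\). Some type \(i\le5\) therefore gets his highest payoff, and \(q'(7)\) is safe for the message that type 7 shares with him.
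\end{proof}

\end{document}
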